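\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Tr}{\operatorname{Tr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{mainA}{Main Theorem A}
\newtheorem*{mainB}{Main Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{examples}[theorem]{Examples}
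\numberwithin{equation}{section}

\title[Intersection homology with coefficients]{The Intersection Homology $D$--Module with Coefficients in Finite Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $X$ be a connected, regular, $F$--finite scheme of characteristic $p>0$. Let $Y\subseteq X$ be an integral closed subscheme of codimension $c$, with function field $K$. Blickle proved that the local cohomology module $\Hh^c_Y(\Oo_X)$ has a unique simple $D_X$--submodule when $X$ is local and $Y$ is analytically irreducible \cite[Main Theorem 2]{Bli01}. This submodule is the counterpart of the module of Brylinski and Kashiwara \cite{BK}, and so of intersection homology with constant coefficients.

Over the complex numbers the coefficients may be any local system on an open subset of $Y$. In finite characteristic the role of local systems is played by \emph{$F$--divided bundles}. Such a bundle $E$ on a scheme $U$ is a sequence of vector bundles $E_0,E_1,\dots$ with isomorphisms $F^*E_{e+1}\cong E_e$. On a smooth variety these are the $\Oo$--coherent $D$--modules, or stratified bundles \cite{Gie}. We call $E$ \emph{irreducible} if its generic fibre $E_K$ is nonzero and has no proper nonzero $F$--divided subspace.

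An $F$--divided bundle $E$ on a nonempty open subset $U\subseteq Y$ gives a $D_X$--module $\Hh^c_Y(E)$, defined in Section~\ref{sec.cartier}. For $U=Y$ and trivial $E$ this is $\Hh^c_Y(\Oo_X)$. For $Y=X$ it is the direct image of $E_0$.

\begin{question}\label{ques}
Let $E$ be irreducible. Does $\Hh^c_Y(E)$ have a unique simple $D_X$--submodule?
\end{question}

The answer is known to be yes if $E$ has a Frobenius structure, that is, if the sequence $(E_e)$ is periodic. Our first result removes that requirement.

\begin{mainA}
Let $E$ be an irreducible $F$--divided bundle on $U$. If $Y\setminus U$ is a finite set of closed points, then $\Hh^c_Y(E)$ has a unique simple $D_X$--submodule $\Ll(Y,E)$.

The same holds for arbitrary $U$ if there is a finite surjection $Y'\to Y$, with $Y'$ integral, such that the pullback of $E_K$ extends to an $F$--divided bundle on the complement of finitely many closed points of $Y'$.
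\end{mainA}

The singularities of $Y$ are arbitrary here, and need not be isolated. Blickle's theorem is a case with $U=Y$ and $E$ trivial. Periodic bundles are covered by the second part, since they become trivial over a finite extension of $K$. In the local setting, the theorem allows every irreducible $F$--divided bundle on the punctured spectrum. The construction of the simple submodule from the parameter test module also carries over (Corollary~\ref{cor.construction}).

On varieties we can allow a boundary of any dimension, under a growth condition. We say that $E$ is \emph{moderate} along a prime divisor if, in suitable bases, the matrices of the isomorphisms $F^*E_{e+1}\cong E_e$ and their inverses have poles of bounded order along it.

\begin{mainB}
Let $X$ be smooth over a perfect field, and let $Y$ be open in a projective variety $\bar Y$. If $E$ is moderate along every prime divisor of the normalization of $\bar Y$, then $\Hh^c_Y(E)$ has finite length. If $E$ is also irreducible, then $\Hh^c_Y(E)$ has a unique simple $D_X$--submodule.
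\end{mainB}

This applies to all regular singular bundles and to all bundles of rank one. It also applies to every $F$--divided bundle on the smooth locus of a normal projective variety.

One would like to drop the hypotheses of both theorems, as one can in characteristic zero. This is not possible: the answer to Question~\ref{ques} is no in general.

\begin{thmC}
Let $k$ be an infinite perfect field of characteristic $p$, and let $R$ be $k[[x,z]]$ or $k[x,y]$. There is an irreducible $F$--divided bundle $E$ of rank two on $\Spec R_x$ such that the $D_R$--module $E_0$ has no simple submodule.

Given any unbounded nondecreasing sequence of positive integers $n_e$, one can choose $E$ so that along each prime divisor of each birational model the $e$th transition matrix and its inverse have pole order $O(n_e)$. For $R=k[x,y]$ the bundle is moderate along every prime divisor of the affine plane.
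\end{thmC}

So in Main Theorem A the boundary cannot be allowed to have dimension one, even in a power series ring. In Main Theorem B, bounded pole order cannot be replaced by any unbounded rate of growth. The example is as small as possible: Question~\ref{ques} has a positive answer whenever $\dim Y\le1$, and for rank one on varieties.

\subsection{Earlier work}
Blickle's theorem rests on Lyubeznik's finite length theorems \cite{Lyu}. It was globalized for varieties in \cite{Bli04}. Intermediate extensions with periodic coefficients were studied by Emerton and Kisin \cite{EK} and by Gabber \cite{Gab}. The necessary finiteness over all $F$--finite schemes is in Blickle and B\"ockle \cite{BB}. All of these works use a Frobenius structure.

Without one, finite length has been obtained from growth conditions by B{\o}gvad \cite{Bog} on smooth varieties and by Bavula \cite{Bav} on affine space. Main Theorem B is close to their work, and its proof is a geometric form of Anderson's contraction principle \cite{And}, as used in \cite{Bli13}. Katzman, Lyubeznik and Zhang \cite{KLZ} gave examples of unexpected growth of $D$--modules. For the structure of $F$--divided bundles over $k((t))$, see \cite{MvdP}.

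The arguments by degree in these papers are not available over a general $F$--finite local ring. Our substitute is Theorem~\ref{thm.bounded}, which shows that an $F$--divided bundle on a punctured spectrum of dimension at least one is automatically bounded. It is a local analog of the boundedness theorem of Esnault and Srinivas \cite{ES} for normal projective varieties; see also \cite{Yi}, and \cite{LZ} for $F$--divided bundles on normal $F$--finite schemes. As far as we know, Theorem~\ref{thm.bounded}, Main Theorem A and Theorem C are new.

\subsection{Outline}
Section~\ref{sec.cartier} translates the question into one about sequences of Cartier maps. Section~\ref{sec.moderate} treats moderate growth, and Section~\ref{sec.punctured} proves the boundedness theorem. The two main theorems are proved in Sections~\ref{sec.A} and~\ref{sec.B}, and Theorem C in Section~\ref{sec.C}. Section~\ref{sec.problems} lists what we leave open.

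\section{Cartier sequences and $D_X$--modules}\label{sec.cartier}

\subsection{Notation and generalities}
All rings and schemes are noetherian and $F$--finite, apart from rings of operators. They are therefore excellent \cite{Kunz}, and the rings have dualizing complexes \cite[Remark 13.6]{Gab}. All modules are quasi-coherent, and bundles have constant rank. We write $q=p^e$, $\ell$ for length, and $\mu$ for the minimal number of generators.

We use two consequences of local duality for a finitely generated module $M$ over a local ring $(A,\mm)$. The annihilator of $H^i_\mm(M)$ has dimension at most $i$. The module $H^1_\mm(M)$ has finite length if $M$ has no associated prime of dimension one.

The isomorphisms of an $F$--divided bundle are treated as identifications. A section $s$ of $E_e$ thus gives a section $F^{e*}s$ of $E_0$, and $F^e_*E_0=F^e_*\Oo\otimes E_e$.

\begin{definition}
A \emph{Cartier sequence} $M$ consists of modules $M_0,M_1,\dots$ and linear maps $\kappa\colon F_*M_e\to M_{e+1}$. A \emph{subsequence} $N$ consists of submodules $N_e\subseteq M_e$ with $\kappa(N_e)\subseteq N_{e+1}$. Its \emph{saturation} is the subsequence formed by the local sections $s$ of $M_e$ such that $\kappa^m(\Oo s)\subseteq N_{e+m}$ for some $m$. We call $N$ \emph{saturated} if it equals its saturation.
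\end{definition}

Saturation commutes with localization. If $N$ is saturated and $L\subseteq M_a$ is a submodule, then
\begin{equation}\label{eq.sat}
L\not\subseteq N_a\quad\Longrightarrow\quad\kappa^m(L)\not\subseteq N_{a+m}\ \text{ for all }m\ge0.
\end{equation}
In particular, a strict inclusion of saturated subsequences is strict in every large degree.

\subsection{Frobenius descent}
Locally $X$ has a $p$--basis \cite{KN}. The Cartier operator on $\omega_X=\det\Omega_X$ gives an isomorphism $\omega_X\cong F^!\omega_X$, where $F^!=\Hh om(F_*\Oo_X,-)$. The functor $F^!$ is exact, and $F^!(\omega_X\otimes G)\cong\omega_X\otimes F^*G$.

For a Cartier sequence $M$ on $X$, the adjoints $M_e\to F^!M_{e+1}$ of $\kappa$ let us form
\[
\Gg(M)=\omega_X^{-1}\otimes\varinjlim_e F^{e!}M_e=\varinjlim_e F^{e*}(\omega_X^{-1}\otimes M_e).
\]
The $e$th term is a module over $D_X^{(e)}=\mathcal{E}nd_{\Oo_X^q}(\Oo_X)$. So $\Gg(M)$ is a module over $D_X=\bigcup D_X^{(e)}$, and $\Gg$ is exact. The next lemma is a variant of a well known description of $D_X$--modules; compare \cite{Haa} and \cite[Section 5]{Lyu}.

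\begin{lemma}\label{lem.dictionary}
The map $N\mapsto\Gg(N)$ is an inclusion preserving bijection from the saturated subsequences of $M$ to the $D_X$--submodules of $\Gg(M)$.
\end{lemma}

\begin{proof}
Put $M_e^\infty=\varinjlim_m F^{m!}M_{e+m}$, so that $M_e^\infty=F^!M_{e+1}^\infty$. By Frobenius descent, $F^{e*}$ is an equivalence from $\Oo_X$--modules to $D_X^{(e)}$--modules \cite[Section 3.2]{Bli01}. Hence the $D_X$--submodules of $\Gg(M)$ correspond to the systems $P_e\subseteq M_e^\infty$ with $P_e=F^!P_{e+1}$.

Given such a system, let $N_e$ be the preimage of $P_e$ in $M_e$. By exactness, the preimage of $P_e$ in $F^{m!}M_{e+m}$ is $F^{m!}N_{e+m}$. So $N$ is a saturated subsequence, and $P_e=N_e^\infty$. Conversely, for any subsequence $N$, the preimages of the $N_e^\infty$ in the $M_e$ form the saturation of $N$.
\end{proof}

\subsection{Local cohomology with coefficients}
Let $Y$ be any integral scheme, with function field $K$. A \emph{rank one Cartier module} on $Y$ is a coherent torsion free module $\omega$ of rank one with a nonzero map $\kappa\colon F_*\omega\to\omega$. Let $E$ be an $F$--divided bundle on a nonempty open subset $j\colon U\to Y$. We define a Cartier sequence by
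\[
M(E)_e=j_*(\omega\otimes E_e),\qquad\kappa(\eta\otimes F^*s)=\kappa(\eta)\otimes s.
\]
It is a subsequence of the sequence $M(E_K)$ of constant sheaves $\omega_K\otimes E_{e,K}$ on $Y$.

For $Y\subseteq X$ as in the introduction we always take $\omega=\omega_Y=\mathcal{E}xt^c(\Oo_Y,\omega_X)$, with $\kappa$ dual to the Frobenius of $Y$. We set
\[
\Hh^c_Y(E)=\Gg(M(E)).
\]
For trivial $E$ on $Y$ this is $\varinjlim\mathcal{E}xt^c(F^{e*}\Oo_Y,\Oo_X)=\Hh^c_Y(\Oo_X)$, as in \cite[Section 4.3]{Bli01}.

\begin{definition}
A subsequence of $M(E_K)$ is \emph{dense} if its generic stalk is all of $\omega_K\otimes E_{e,K}$ for $e\gg0$. We say that $E$ \emph{has a minimal extension} on $Y$ if some dense subsequence is contained in all dense saturated ones.
\end{definition}

A dense saturated subsequence has full generic stalk in every degree. A finite intersection of dense subsequences is dense.

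\begin{lemma}\label{lem.simple}
Let $E$ be irreducible. Then $\Hh^c_Y(E)$ has a simple submodule if and only if $E$ has a minimal extension. In that case the simple submodule is contained in every nonzero submodule, and so is unique.
\end{lemma}

\begin{proof}
The map $\omega_K\to F^!\omega_K$ is a nonzero map of one dimensional vector spaces, so it is an isomorphism. Thus the saturated subsequences of $M(E_K)$ over $\Spec K$ correspond to the $F$--divided subspaces of $E_K$. It follows that over $Y$ the zero subsequence is saturated, and every other saturated subsequence is dense.

By Lemma~\ref{lem.dictionary}, any two nonzero submodules of $\Gg(M(E_K))$ therefore intersect nontrivially. So a simple submodule is the same as a smallest nonzero submodule, and it corresponds to a smallest dense saturated subsequence. Finally, $\Hh^c_Y(E)$ is a nonzero submodule of $\Gg(M(E_K))$.
\end{proof}

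\begin{lemma}\label{lem.reduce}
The bundle $E$ has a minimal extension on $Y$ in each of the following cases.
\begin{enumerate}
\item It has one on each member of a finite open cover of $Y$.
\item There is a finite surjection $\nu\colon Y'\to Y$ of integral schemes such that the pullback of $E_K$ has one on $Y'$, with respect to $\omega'=\Hh om(\nu_*\Oo_{Y'},\omega)$.
\end{enumerate}
Here the Cartier map on $\omega'$ is given by $\kappa(\psi)(u)=\kappa(\psi(u^p))$.
\end{lemma}

\begin{proof}
In case (1), intersect the direct images on $Y$ of the dense subsequences given on the open sets.

In case (2), let $K'$ be the function field of $Y'$. The map $\Tr\colon\nu_*M(E_{K'})\to M(E_K)$ given by $\psi\otimes s\mapsto\psi(1)\otimes s$ is surjective and commutes with $\kappa$. Let $L$ be a dense subsequence contained in all dense saturated subsequences on $Y'$. If $N$ is dense and saturated on $Y$, then
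\[
N'_e=\{\,s:\Tr(\Oo_{Y'}s)\subseteq N_e\,\}
\]
is dense and saturated on $Y'$. Hence the dense subsequence $\Tr(L)$ lies in $N$.
\end{proof}

\subsection{The test module}
Let $Y=\Spec A$. A rank one Cartier module $\omega$ has a smallest nonzero $\kappa$--stable submodule $\tau$; see \cite[Theorem 4.6]{BB} and \cite[Section 3]{Bli13}. For $\omega=\omega_A$ this is the parameter test module. It equals $\omega_A$ if $A$ is regular.

\begin{lemma}\label{lem.tau}
For each nonzero $g\in A$ we have $\kappa^e(g\tau)=\tau$ for $e\gg0$. If $E$ is an $F$--divided bundle on $U\subseteq Y$, then every dense saturated subsequence $N$ of $M(E_K)$ contains $\tau\otimes E$ over $U$.
\end{lemma}

\begin{proof}
By minimality $\kappa(\tau)=\tau$. So $\kappa^{e+1}(g\tau)\supseteq\kappa^{e+1}(g^p\tau)=\kappa^e(g\tau)$. This ascending chain stops at a nonzero $\kappa$--stable submodule of $\tau$, which must be $\tau$.

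Over $U$ we have $N_0\supseteq g\tau\otimes E_0$ for some $g\neq0$. Hence $N_e\supseteq\kappa^e(g\tau)\otimes E_e=\tau\otimes E_e$ for $e\gg0$. By \eqref{eq.sat} this holds for all $e$.
\end{proof}

\section{Moderate growth}\label{sec.moderate}

Let $O$ be a discrete valuation ring, or more generally a finite product of one dimensional semilocal principal ideal domains. Let $t$ be a nonzerodivisor lying in all maximal ideals, and put $Q=O_t$.

\begin{definition}
Let $E$ be an $F$--divided bundle over $Q$. A sequence of $O$--lattices $L_e\subseteq E_e$ is \emph{moderate} if there is a constant $b$ with
\[
t^{bq}L_0\subseteq F^{e*}L_e\subseteq t^{-bq}L_0\qquad\text{for all }e.
\]
We call $E$ \emph{moderate over $O$} if such a sequence exists.
\end{definition}

The Frobenius of $O$ is faithfully flat. So it is equivalent to ask for a constant $b$ with
\begin{equation}\label{eq.step}
t^{b}L_e\subseteq F^*L_{e+1}\subseteq t^{-b}L_e\qquad\text{for all }e,
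\end{equation}
which is the condition stated in the introduction. For the same reason, any two moderate sequences $L$ and $L'$ in $E$ satisfy
\begin{equation}\label{eq.compare}
t^bL_e\subseteq L'_e\qquad\text{for some $b$ and all $e$.}
\end{equation}
The duals of moderate lattices are moderate. Moderate growth can be checked at each maximal ideal of $O$, and it is preserved by finite extension of $O$.

\begin{examples}\label{ex.moderate}
Let $t$ be a uniformizer of a discrete valuation ring $O$. A bundle that extends over $O$ is moderate. So is a bundle of rank one, since we can successively rescale bases until every transition function has valuation in $[0,p)$.

Suppose that $E$ is regular singular in the sense of \cite{Gie,Kin}, so that some lattice $L\subseteq E_0$ is stable under logarithmic differential operators. The operators in $t^qD_O^{(e)}$ are logarithmic. So $L\subseteq D_O^{(e)}L\subseteq t^{-q}L$. By Frobenius descent $D_O^{(e)}L=F^{e*}L_e$ for a lattice $L_e$, and $E$ is moderate.
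\end{examples}

\begin{lemma}\label{lem.descent}
Let $O\subseteq O'$ be a finite extension of rings as above. If $E$ becomes moderate over $O'$, then it is moderate over $O$.
\end{lemma}

\begin{proof}
We may assume that $O$ is a discrete valuation ring, and that $E$ is moderate at one place over $O$ of a finite field extension $Q'$ of $Q$. Enlarging $Q'$, we may assume that $Q'=Q_1^{1/p^a}$ with $Q_1$ finite and Galois over $Q$. The isomorphism $Q'\to Q_1$ given by the $p^a$th power carries $E_{e+a}\otimes Q'$ to $E_e\otimes Q_1$. So $E$ is moderate at one place of $Q_1$ over $O$. By Galois conjugation it is moderate over the integral closure $O_1$ of $O$ in $Q_1$.

Fix an $O$--lattice $L_0\subseteq E_0$, and put
\[
L'_e=\{\,s\in E_e\otimes Q_1:F^{e*}s\in O_1L_0\,\}.
\]
If $L''$ is a moderate sequence over $O_1$, then $t^bL''_e\subseteq L'_e\subseteq t^{-b}L''_e$ for a constant $b$. So $L'$ is moderate too, and it is Galois stable.

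Let $L_e=L'_e\cap E_e$. Choose a $Q$--basis $x_i\in O_1$ of $Q_1$. Let $y_i$ be the dual basis for the field trace, and choose $b'$ with $t^{b'}y_i\in O_1$ for all $i$. The formula $s=\sum y_i\Tr(x_is)$ gives $t^{b'}L'_e\subseteq O_1L_e\subseteq L'_e$. Thus the lattices $O_1L_e$ are moderate. By faithful flatness so are the $L_e$.
\end{proof}

\section{$F$--divided bundles on the punctured spectrum}\label{sec.punctured}

Let $B$ be a ring, $U\subseteq\Spec B$ an open subset, and $G$ a vector bundle on $U$. Let $\fa(G)$ be the ideal of all $u\in B$ such that multiplication by $u$ on $G$ factors through some $\Oo_U^n$. Then $\fa(G)=\fa(G^\vee)$. If $\Spec B_t\subseteq U$, then $\fa(G)$ contains a power of $t$, as one sees by clearing denominators. For an $F$--divided bundle we put
\[
\fa(E)=\bigcap_e\fa(E_e).
\]
The goal of this section is the following uniform statement.

\begin{theorem}\label{thm.bounded}
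Let $(B,\mm)$ be an equidimensional local ring of dimension $d\ge2$. Let $E$ be an $F$--divided bundle on its punctured spectrum $U$. Then $\fa(E)$ contains a power of $\mm$.
\end{theorem}

We begin with the regular locus. The iteration in the next proof is the one used to construct test elements in \cite{HH}.

\begin{lemma}\label{lem.regular}
Let $B$ be any ring, and let $E$ be an $F$--divided bundle on an open subset $U\supseteq\Spec B_f$. If $B_f$ is regular, then $\fa(E)$ contains a power of $f$.
\end{lemma}

\begin{proof}
The module $F_*B_f$ is projective over $B_f$ and has $B_f$ as a direct summand. So there are a power $h$ of $f$, elements $u_i\in B$, and $p^{-1}$--linear maps $\varphi,\psi_i\colon B\to B$ such that
\[
\varphi(1)=h,\qquad h^pu=\sum_i u_i\psi_i(u)^p\quad\text{for all }u\in B.
\]
Put $g=h^2$. We claim that for every $e$ there is a linear map $\varphi_e\colon F^e_*B\to B$ with $\varphi_e(1)=g$, and that multiplication by $g$ on the $B$--module $F^e_*B$ factors through a finite free module.

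Both assertions are clear for $e=0$. For the first, take $\varphi_{e+1}(u)=\varphi(h^{p-2}\varphi_e(u))$. The second means that $g^qu=\sum_j v_j\chi_j(u)^q$ for all $u$, with suitable $v_j\in B$ and $p^{-e}$--linear maps $\chi_j$. It passes from $e$ to $e+1$ because
\[
g^{pq}u=h^{(p-2)q}\sum_j v_j\bigl(h^p\chi_j(u)\bigr)^q=\sum_{i,j}h^{(p-2)q}v_ju_i^q\,\psi_i(\chi_j(u))^{pq}.
\]

Now let $f^b\in\fa(E_0)$. Multiplication by $f^b$ on $F^e_*E_0$ factors through some $(F^e_*\Oo_U)^n$. So multiplication by $gf^b$ factors through a free module. The natural map $E_e\to F^e_*E_0$, followed by $\varphi_e\otimes\id$, is multiplication by $g$. Therefore $g^2f^b\in\fa(E_e)$ for all $e$.
\end{proof}

We will use the following observation twice.
\begin{itemize}
\item[$(\star)$] Let $f\in\fa(G)$ be a nonzerodivisor. If $\alpha\colon\Oo_U^n\to G$ and $\beta\colon G\to\Oo_U^n$ satisfy $\alpha\beta\equiv u$ modulo $f$, then $u\in\fa(G)$.
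\end{itemize}
Indeed, $u-\alpha\beta=f\theta$ for an endomorphism $\theta$ of $G$, and $f\theta$ factors through a free module.

\begin{proof}[Proof of Theorem~\ref{thm.bounded}]
Some power $F^a$ of the Frobenius of $B$ factors through $B_{\mathrm{red}}$. If $u$ lies in $\fa(E_{e+a})$ after reduction, then $u^{p^a}\in\fa(E_e)$. So we may assume that $B$ is reduced. We argue by induction on $d$.

\smallskip
\noindent\textsc{The case $d=2$.}
Let $B'$ be the normalization of $B$. Let $U'$ and $E'$ be the pullbacks of $U$ and $E$. Then $U'$ is regular and $H^0(U',\Oo)=B'$. Choose a nonzerodivisor $f\in\mm$ with $fB'\subseteq B$, and complete it to a system of parameters $f,t$. By Lemma~\ref{lem.regular}, after passing to powers we have $f\in\fa(E)$ and $t\in\fa(E')$. We must find a power of $t$ in $\fa(E)$.

Put $J=\sqrt{fB}$ and $J'=\sqrt{fB'}$. Let $O\subseteq O'$ be the normalizations of the one dimensional rings $B/J\subseteq B'/J'$. Put $Q=O_t=(B/J)_t$ and $Q'=O'_t=(B'/J')_t$. The module $V'_e=H^0(U',E'_e)$ is finitely generated. Let $L'_e$ be the $O'$--lattice that it spans in $E_e\otimes Q'$.

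Clearly $F^{e*}L'_e\subseteq L'_0$. Since $t\in\fa(E')$, we can write $t\cdot\id=\sum s_i\otimes\lambda_i$, with $s_i\in V'_e$ and with global sections $\lambda_i$ of the dual of $E'_e$. Pulling back by $F^e$ gives, for $s\in V'_0$,
\[
t^qs=\sum_i(F^{e*}\lambda_i)(s)\cdot F^{e*}s_i,
\]
with coefficients in $B'$. So $t^qL'_0\subseteq F^{e*}L'_e$, and the sequence $L'$ is moderate.

By Lemma~\ref{lem.descent} there is a moderate sequence of $O$--lattices $L_e\subseteq E_e\otimes Q$. A power of $t$ multiplies $O'$ into $B'/J'$. Together with \eqref{eq.compare}, this gives a constant $b$ such that every element of $t^bL_e$ is the image of an element of $V'_e$. The same reasoning applies to $E^\vee$ and the dual lattices $L_e^\vee$, and we take $b$ large enough for both.

Let $r$ be the rank of $E$. Choose a basis of $L_e$ and the dual basis of $L_e^\vee$, multiply them by $t^b$, and lift. We obtain maps $\alpha\colon\Oo_{U'}^r\to E'_e$ and $\beta\colon E'_e\to\Oo_{U'}^r$. Over $B'_t$, each of them is the sum of a map defined over $B_t$ and a map that vanishes modulo $J'$. Moreover $\alpha\beta\equiv t^{2b}$ modulo $J'$ there.

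Choose $a$ with $J'^{[p^a]}\subseteq f^2B'$, and note that $f^2B'\subseteq fB$. For $e\ge a$ the maps $F^{a*}\alpha$ and $F^{a*}\beta$ are then defined over $B_t$. They are also defined over $B_f=B'_f$. So they are maps between $\Oo_U^r$ and $E_{e-a}$ on $U$, and their composite is congruent to $t^{2bp^a}$ modulo $f$. By $(\star)$ we have $t^{2bp^a}\in\fa(E_{e-a})$ for all $e\ge a$.

\smallskip
\noindent\textsc{The case $d\ge3$.}
The annihilator of $H^1(U,\Oo)=H^2_\mm(B)$ lies in no minimal prime. So we can choose a nonzerodivisor $f\in\mm$ that kills $H^1(U,\Oo)$ and such that $B_f$ is regular. By Lemma~\ref{lem.regular} we may assume that $f\in\fa(E)$.

Let $G$ be $E_e$ or its dual. Then $f^2$ kills $H^1(U,G)$. Multiplication by $f^2$ and the identity give a map from the sequence $0\to G\xrightarrow{f^3}G\to G/f^3G\to0$ to the sequence $0\to G\xrightarrow{f}G\to G/fG\to0$. Hence, for any section of $G/f^3G$ over $U$, its reduction modulo $f$ lifts to a section of $G$.

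The ring $B/f^3B$ is equidimensional of dimension $d-1$. By induction there is a constant $b$ such that, for every $u\in\mm^b$ and every $e$, multiplication by $u$ on $E_e/f^3E_e$ factors through a free module. Reduce the two maps of this factorization modulo $f$ and lift them to $U$. Then $(\star)$ gives $u\in\fa(E_e)$.
\end{proof}

The theorem yields bounds on numbers of generators by way of the next lemma.

\begin{lemma}\label{lem.generators}
Let $(A,\mm)$ be local, let $M$ be a finitely generated module, and fix integers $r$ and $b$. Then $\mu(W)$ is bounded as $W$ ranges over the finitely generated modules with these properties:
\begin{enumerate}
\item $H^0_\mm(W)=0$;
\item $W_\pp\cong M_\pp^r$ for every prime $\pp\ne\mm$;
\item for each $u\in\mm^b$, multiplication by $u$ on $W$ factors through some $M^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\dim M$. Suppose that $\dim M\le1$. The associated primes of $W$ are then the one dimensional primes $\pp$ in the support of $M$. If $x\in\mm$ avoids them, then
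\[
\mu(W)\le\ell(W/xW)=r\sum_\pp\ell(M_\pp)\,\ell(A/(\pp,x)).
\]

Let $\dim M\ge2$. Choose $x\in\mm^b$ in all associated primes of $M$ of dimension at most one, and in none of dimension $\dim M$. For any module $N$ write $\bar N=N/H^0_{(x)}(N)$. The module $H^1_\mm(\bar M)$ has finite length. After passing to a power, $x$ kills both $H^0_{(x)}(M)$ and $H^1_\mm(\bar M)$. By (3) and functoriality, $x^2$ kills $H^0_{(x)}(W)$ and $H^1_\mm(\bar W)$. We replace $x$ by $x^2$. This choice does not depend on $W$.

Now $xW$ and $x^2W$ are both isomorphic to $\bar W$, and the inclusion $x^2W\subseteq xW$ corresponds to multiplication by $x$. So $H^1_\mm(x^2W)\to H^1_\mm(xW)$ is zero. By (1), $H^0_\mm(W/xW)$ embeds into $H^1_\mm(xW)$. It follows that
\[
H^0_\mm(W/x^2W)\subseteq xW/x^2W.
\]
Let $W'$ and $M'$ be the quotients of $W/x^2W$ and $M/x^2M$ by their $\mm$--power torsion. The last inclusion shows that $\mu(W')=\mu(W)$. The module $W'$ satisfies (1)--(3) with respect to $M'$, and $\dim M'<\dim M$.
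\end{proof}

\section{Proof of Main Theorem A}\label{sec.A}

By Lemma~\ref{lem.simple} and Lemma~\ref{lem.reduce}(2), both parts of Main Theorem A follow from the next proposition, in which $E$ need not be irreducible.

\begin{proposition}\label{prop.A}
Let $Y$ be an integral scheme with a rank one Cartier module $\omega$. Let $U\ne\emptyset$ be the complement of finitely many closed points. Then every $F$--divided bundle $E$ on $U$ has a minimal extension on $Y$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem.reduce}(1) we may assume that $Y=\Spec A$ and that $Y\setminus U$ has at most one point. Consider the dense subsequence
\[
\Lambda_e=H^0(U,\tau\otimes E_e).
\]
If $U=Y$, it lies in every dense saturated subsequence by Lemma~\ref{lem.tau}, and we are done.

So let $Y\setminus U=\{\mm\}$. Consider the subsequences $\Lambda\cap N$ with $N$ dense and saturated. They are dense, they are saturated in $\Lambda$, and they form a family closed under finite intersections. It suffices to bound the length $n$ of a chain
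\[
N^0\subsetneq N^1\subsetneq\dots\subsetneq N^n
\]
in this family, since a minimal member is then contained in all the others.

By Lemma~\ref{lem.tau}, the modules $\Lambda_e/N^i_e$ are $\mm$--power torsion. So the chain stays strict after localization at $\mm$. We may therefore assume that $A$ is local of dimension $d\ge1$. The first assertion of Lemma~\ref{lem.tau} remains true for the localization of $\tau$. Let $r$ be the rank of $E$.

\smallskip
\noindent\textsc{The case $d=1$.}
Choose a degree $a$ and a finitely generated submodule $L\subseteq\Lambda_a$ such that the modules $L\cap N^i_a$ are distinct. For $m\gg0$ we have $\mm^{[p^m]}L\subseteq N^0_a$, and so
\[
\mm\,\kappa^m(L)=\kappa^m(\mm^{[p^m]}L)\subseteq N^0_{a+m}.
\]
By \eqref{eq.sat} the modules $\kappa^m(L)\cap N^i_{a+m}$ are distinct. They all contain $\mm\,\kappa^m(L)$, so $n\le\mu(\kappa^m(L))$. The module $\kappa^m(L)$ is finitely generated and torsion free of rank at most $r$. Hence $n\le r\,\ell(A/xA)$ for any fixed nonzero $x\in\mm$.

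\smallskip
\noindent\textsc{The case $d\ge2$.}
Put $\tau'=H^0(U,\tau)$ and $V_e=H^0(U,E_e)$. The module $\tau'/\tau=H^1_\mm(\tau)$ has finite length. By Theorem~\ref{thm.bounded} there is a constant $b$ with $\mm^b\tau'\subseteq\tau$ and $\mm^b\subseteq\fa(E)$.

For $u\in\mm^b$, multiplication by $u$ on $\Lambda_e$ factors through a finite direct sum of copies of $\tau'$, and its image lies in $\tau'V_e$. This has two consequences. First, $\Lambda_e$ is finitely generated, and Lemma~\ref{lem.generators} gives a bound $\mu(\Lambda_e)\le\mu_0$ that is independent of $e$. Second,
\[
\mm^{2b}\Lambda_e\subseteq\tau V_e\qquad\text{for all }e.
\]
Since $N^0_0$ has full rank, it contains $g\tau V_0$ for some $g\ne0$. Also $F^{e*}s\in V_0$ for every $s\in V_e$. So Lemma~\ref{lem.tau} gives
\begin{equation}\label{eq.contains}
N^0_e\supseteq\kappa^e(g\tau)\,V_e=\tau V_e\qquad\text{for }e\gg0.
\end{equation}
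For large $e$ the modules $N^i_e$ are thus distinct and lie between $\mm^{2b}\Lambda_e$ and $\Lambda_e$. Therefore $n\le\mu_0\,\ell(A/\mm^{2b})$.
\end{proof}

The proof also describes the simple submodule.

\begin{corollary}\label{cor.construction}
Let $X=\Spec R$ be local, and let $Y=\Spec A$ have dimension at least two and parameter test module $\tau$. Let $E$ be an irreducible $F$--divided bundle on the punctured spectrum $U$ of $A$. For every sufficiently large $e$, the $D_R$--module $\Ll(Y,E)$ is generated by
\[
\omega_R^{-1}\otimes F^{e!}\bigl(\tau\cdot H^0(U,E_e)\bigr).
\]
\end{corollary}

\begin{proof}
Apply \eqref{eq.contains} to the smallest dense saturated subsequence. It shows that the displayed nonzero module lies in the simple module $\Ll(Y,E)$.
\end{proof}

\section{Proof of Main Theorem B}\label{sec.B}

We bound chains of submodules by the dimension of a space of sections. The use of Castelnuovo--Mumford regularity for Frobenius direct images follows an idea of Keeler; see \cite{Sch}.

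Let $k$ be the ground field. We may assume that $d=\dim Y\ge1$. Shrinking $U$ only enlarges $\Hh^c_Y(E)$, so we may assume that $U$ is smooth. Then $\omega_U=\Omega_U^d$, with its Cartier operator.

Let $\nu\colon T\to\bar Y$ be the normalization. Let $\Delta$ be the sum of the prime divisors of $T$ outside $U$. Choose a very ample sheaf $\Oo(1)$ on $\bar Y$ whose pullback to $T$ is very ample, and use it to measure degrees. Write $\bar\jmath\colon U\to\bar Y$ for the inclusion, and let $r\ge1$ be the rank of $E$.

\smallskip
\noindent\textsc{Step 1: bounded poles.}
Choose moderate lattices at the generic points of $\Delta$. They extend each $E_e$ to a reflexive sheaf $\bar E_e$ on $T$. Let $b$ be a constant that works in \eqref{eq.step} at all these points, with $t$ a uniformizer. Then
\[
|p\deg\bar E_{e+1}-\deg\bar E_e|\le rb\deg\Delta,
\]
so the degrees of the $\bar E_e$ are bounded.

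Let $G_e^n$ be the reflexive hull of $\omega_T\otimes\bar E_e(n\Delta)$. Checking in codimension one with \eqref{eq.step}, we find
\[
\kappa(G_e^n)\subseteq G_{e+1}^{\lceil(n+b)/p\rceil}.
\]
Iterating $n\mapsto\lceil(n+b)/p\rceil$ eventually gives only values at most $b+1$. Put $G_e=G_e^{b+1}$. Any coherent subsheaf $L\subseteq\bar\jmath_*(\omega_U\otimes E_a)$ lies in some $\nu_*G_a^n$. Hence
\[
\kappa^m(L)\subseteq\nu_*G_{a+m}\qquad\text{for }m\gg0.
\]

\smallskip
\noindent\textsc{Step 2: global generation.}
By Serre vanishing, for $m\gg0$ and $1\le i\le d$ we have
\[
H^i\bigl(\bar Y,(F^m_*L)(d+1-i)\bigr)=H^i\bigl(\bar Y,L((d+1-i)p^m)\bigr)=0.
\]
So $(F^m_*L)(d+1)$ is $0$--regular. It is therefore globally generated, and so is its quotient $\kappa^m(L)(d+1)$.

\smallskip
\noindent\textsc{Step 3: bounded spaces of sections.}
Apply the first two steps to $L=\nu_*G_0$. They show that for $e\gg0$ the sheaf $G=G_e(d+1)$ has $r$ global sections forming a basis of its generic fibre. Exterior multiplication with $r-1$ of them at a time embeds $G$ into $r$ copies of its reflexive determinant. The degree of this determinant is at most an integer $\delta$ independent of $e$.

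Fix a smooth closed point $y\in T$. An effective divisor of degree at most $\delta$ has multiplicity at most $\delta$ at $y$. So for all $e\gg0$,
\[
\dim_kH^0(T,G_e(d+1))\le n_0:=r\dim_k\Oo_{T,y}/\mm_y^{\delta+1}.
\]

\smallskip
\noindent\textsc{Step 4: the length.}
Let $N^0\subsetneq\dots\subsetneq N^n$ be saturated subsequences of $M(E)$. Choose a degree $a$ in which they are distinct. Choose coherent subsheaves $0=L^0\subseteq\dots\subseteq L^n$ of $\bar\jmath_*(\omega_U\otimes E_a)$ such that, for $i\ge1$, the restriction $L^i|_Y$ lies in $N^i_a$ but not in $N^{i-1}_a$.

By \eqref{eq.sat} the sheaves $\kappa^m(L^i)$ are distinct for every $m$. For $m\gg0$ their twists by $\Oo(d+1)$ are globally generated subsheaves of $\nu_*G_{a+m}(d+1)$. Their spaces of sections then form a strict chain, so $n\le n_0$. Lemma~\ref{lem.dictionary} shows that $\Hh^c_Y(E)$ has length at most $n_0$, and Lemma~\ref{lem.simple} gives the last assertion of the theorem.\qed

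\begin{corollary}
Let $Y$ be an integral closed subvariety of a smooth variety $X$ over a perfect field. Let $E$ be an $F$--divided bundle on a nonempty smooth open subset $U\subseteq Y$. Then $\Hh^c_Y(E)$ has finite length in each of the following cases:
\begin{enumerate}
\item $E$ is regular singular;
\item $E$ has rank one;
\item $Y$ is projective and $Y\setminus U$ has codimension at least two.
\end{enumerate}
If $E$ is also irreducible, then $\Hh^c_Y(E)$ has a unique simple submodule.
\end{corollary}

\begin{proof}
In each case $E$ is moderate by Examples~\ref{ex.moderate}. In the first two cases this holds for any choice of $\bar Y$, and finite length can be checked on an affine cover.
\end{proof}

\section{A counterexample}\label{sec.C}

We now prove Theorem C, treating both rings at once. If $R=k[x,y]$, put $z=xy$. If $R=k[[x,z]]$, put $y=z/x$. In both cases the ring $S=R[y]$ satisfies $S\subseteq R_x$ and $S\subseteq k[y][[x]]$, and it has the $p$--basis $x,y$.

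Choose distinct elements $P_0=0,P_1,P_2,\dots$ of $k$, and put
\[
g_e=\prod_{i=0}^{n_e}(y-P_i),\qquad
\Phi_e=\begin{pmatrix}g_e^p+(xg_e)^{p-1}&x^p\\-1&0\end{pmatrix}.
\]
The determinant of $\Phi_e$ is $x^p$. So we obtain an $F$--divided bundle on $\Spec R_x$ by taking $E_e=R_x^2$ and letting $\Phi_e$ be the matrix of $E_e\to F^*E_{e+1}$.

The entries of $\Phi_e^{\pm1}$ have degree at most $p(n_e+1)$ in $y$, and their exponents of $x$ lie between $-p$ and $p$. This proves the assertions about growth. By Lemma~\ref{lem.simple}, it remains to show that $E$ is irreducible and has no minimal extension.

\subsection{Irreducibility}
An $F$--divided line in $E_K$ is spanned by vectors $(\rho_e:1)$ with $\rho_e\in K\cup\{\infty\}$. These satisfy
\[
\rho_e=-x^p/u_e,\qquad\text{where }u_e=(\rho_{e+1}+g_e)^p+(xg_e)^{p-1}.
\]
View $K$ as a subfield of $k(y)((x))$. The order in $x$ of a nonzero $p$th power is divisible by $p$. So $u_e$ is either $\infty$ or has order at most $p-1$. Hence every $\rho_e$ lies in $x\,k(y)[[x]]$. It follows that $u_e$ is a power series with constant term $g_e^p$.

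The element $\rho_0$ is a quotient of two elements of $k[y][[x]]$. So it lies in $B[[x]]$, where $B=k[y,h^{-1}]$ for some nonzero polynomial $h$. Suppose that $\rho_e\in B[[x]]$. Then $u_e^{-1}\in B[[x]]$, so $g_e$ is a unit of $B$ and $u_e\in B[[x]]$. Thus $\rho_{e+1}^p\in B[[x]]$. Since $B$ is normal, $\rho_{e+1}\in B[[x]]$.

By induction every $g_e$ is a unit of $B$. Then $h$ vanishes at all the $P_i$, a contradiction.

\subsection{There is no minimal extension}
Trivialize $\omega$ over $R_x$ by $dx\wedge dy$, and let $C$ be the resulting Cartier operator. Then $M(E)_e=R_x^2$ and $\kappa(v)=C(\Phi_ev)$, with $C$ applied to each entry. The operator $C$ preserves $S$. For $w\in S$, $P\in k$ and $Q=p^m$, we have
\begin{equation}\label{eq.coeff}
(C^mw)(0,P)^Q=\text{the coefficient of }x^{Q-1}(y-P)^{Q-1}\text{ in }w.
\end{equation}

Let $P$ be one of the $P_i$, and let $m(P)$ be the least $e$ with $g_e(P)=0$. For $e\ge m(P)$ and $v=(v_1,v_2)\in S^2$, formula \eqref{eq.coeff} gives
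\[
\kappa(v)_1(0,P)^p=g_e'(P)^{p-1}\,v_1(0,P),\qquad\text{and }g_e'(P)\ne0.
\]
So the $R$--modules $\{v\in S^2:v_1(0,P)=0\}$ in degrees $e\ge m(P)$, with zero in lower degrees, form a dense subsequence. Let $N^P$ be its saturation in $M(E_K)$. The same formula shows that
\begin{equation}\label{eq.NP}
v\in S^2\ \text{ and }\ v_1(0,P)\ne0\quad\Longrightarrow\quad v\notin N^P_{m(P)}.
\end{equation}

Suppose that there is a smallest dense saturated subsequence $N$. By Lemma~\ref{lem.tau}, applied over the regular ring $R_x$, we have $(x^n,0)\in N_0$ for some $n\ge0$. We will find a point $P$ with $N\not\subseteq N^P$.

We have $\kappa^m(v)=C^m(\Psi_mv)$ for $v$ in degree zero, where
\[
\Psi_m=\Phi_{m-1}^{[p^{m-1}]}\cdots\Phi_1^{[p]}\Phi_0
\]
and the brackets denote entrywise powers. Modulo $x$ these matrices are lower triangular. The upper left entry of $\Psi_m$ is therefore congruent to
\[
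G_m=\prod_{e<m}g_e^{p^{e+1}}.
\]

Choose $s\ge1$ such that $l=p+p^2+\dots+p^s$ is at least $n$. Each $g_e$ has a simple zero at $y=0$, so $G_s$ vanishes there to order exactly $l$. Thus the divided derivative $\partial_y^{[l]}G_s$ is a nonzero polynomial. Choose $P$ among the $P_i$ such that $m=m(P)>s$ and $P$ is not a root of this polynomial.

We can write $G_m=G_sH^{p^{s+1}}$, where $H$ is a product of powers of the $g_e$ with $s\le e<m$. In particular $H(P)\ne0$. Since $l<p^{s+1}$, the operator $\partial_y^{[l]}$ is linear over $p^{s+1}$th powers. Therefore
\[
(\partial_y^{[l]}G_m)(P)=H(P)^{p^{s+1}}\,(\partial_y^{[l]}G_s)(P)\ne0.
\]

Put $Q=p^m$, so that $l<Q$. The element
\[
w=x^l(z-Px)^{Q-1-l}=x^{Q-1}(y-P)^{Q-1-l}
\]
lies in $x^nR$. Hence $v=\kappa^m(w,0)$ lies in $N_m\cap S^2$. By \eqref{eq.coeff}, $v_1(0,P)^Q$ is the coefficient of $(y-P)^l$ in $G_m$, which we have just seen to be nonzero. By \eqref{eq.NP}, $v\notin N^P_m$. This contradicts $N\subseteq N^P$, and proves Theorem C.\qed

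\section{Problems}\label{sec.problems}

The boundary in Theorem C is a divisor, and the bundle is not regular singular. Two intermediate cases are not settled by our methods.

\begin{problem}
Let $Y$ be a normal $F$--finite scheme. Does every $F$--divided bundle on its regular locus have a minimal extension?
\end{problem}

Proposition~\ref{prop.A} gives a positive answer if the singularities are isolated, and Main Theorem B does so for projective varieties.

\begin{problem}
Let $R=k[[x_1,\dots,x_n]]$ with $k$ perfect, and let $f\in R$ be nonzero. Does every $F$--divided bundle of rank one on $\Spec R_f$ have a minimal extension?
\end{problem}

Main Theorem B answers the same question for polynomial rings.

\end{document}
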